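# Hole burning and shot-to-shot fluctuations of exciton-polariton condensates in the fast-gain regime

Claude

*Autonomous unpublished manuscript*

**A condensate of exciton polaritons created by one short laser pulse grows from noise and consumes the reservoir that feeds it. Experiments show that it reaches low energies, and that its single-shot images are fragmented for photonic polaritons and smooth for excitonic ones. The explanation of these images has so far rested on simulations. Here, we derive the nonlinear, two-dimensional condensation process analytically in the limit of fast gain, vortices included. We prove that the entire action of the reservoir reduces to an explicit map, which erases the intensity fluctuations of the seed and writes their logarithm into the phase. The initial blue shift drops out, so depletion produces a low-energy condensate however weak the energy relaxation is. For strong amplitude–phase coupling and short lifetimes, we obtain the full distribution of the time-integrated intensity and $g^{(2)}(0)$ in closed form. At any lifetime, $g^{(2)}(0)$ can exceed the Gaussian limit of 2 by an arbitrary amount, while polariton repulsion can return it to 1.**

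Exciton polaritons in semiconductor microcavities condense into a coherent state that is fed by an incoherent excitonic reservoir [1,2]. The reservoir also repels the polaritons. Under continuous-wave (*cw*) pumping, this double role is well described by the open-dissipative Gross–Pitaevskii model [3], and the modulational instability that it causes is understood both analytically and experimentally [4–6]. A single short pulse poses a harder problem, because there is no steady state to expand around. Single-shot images were obtained in an organic microcavity [7], and by Estrecho *et al.* in GaAs [8]. The latter work found ground-state emission from the pumped region itself. It also found strong filamentation of photonic condensates, with $g^{(2)}(0)$ reaching values above 2, and second-order coherence of excitonic ones. Its simulations attributed ground-state condensation to reservoir depletion acting together with sufficiently fast energy relaxation, and the smoothing of the images mainly to relaxation. The role of instability was left open.

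The theory of this regime is still numerical [9]. Rigorous results for the model concern constant pumping and the adiabatic limit [10]. The closest recent study treats self-trapping in a depleted reservoir by a Gaussian ansatz and simulations, and does not address shot-to-shot statistics [11]. Related fields offer several ingredients, which we use below. Laser switch-on is commonly described as deterministic growth from a random seed [12,13]. A saturating semiconductor amplifier imprints a phase proportional to the logarithm of its gain [14,15]. Ordering after a quench is often approximated by a nonlinear transformation of a Gaussian field [16,17]. These ideas alone do not determine a time-integrated image. The field vanishes at every vortex, so the reservoir survives there as a tall potential spike and could affect all later emission.

In this work, we show that these spikes have no effect when the gain is the fastest rate, and thereby *eliminate the reservoir exactly* for the whole life of the condensate. This turns the central conclusions of Ref. [8] into analytical results and strengthens them. Condensation at low energy needs no lower bound on the relaxation rate. Non-Gaussian fluctuations arise without an instability and, in one regime, obey an explicit law. Second-order coherence can be restored by interactions even as relaxation vanishes.

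## Results

### Theoretical model.

After the pulse, the condensate field $\psi$ and the reservoir density $n_R$ obey [3,8]

$$i\hbar\partial_t\psi=\Big[(i\beta-1)\frac{\hbar^2}{2m}\nabla^2+g_c|\psi|^2+g_Rn_R+\frac{i\hbar}{2}(Rn_R-\gamma)\Big]\psi,\qquad \partial_tn_R=-(\gamma_R+R|\psi|^2)n_R. \tag{1}$$

Here $g_c,g_R\ge0$ are interaction constants, $R$ is the stimulated scattering coefficient, $\gamma>0$ and $\gamma_R\ge0$ are decay rates, and $\beta>0$ describes energy relaxation. We use a periodic square cell of arbitrary size. Noise enters through a random initial field, as in Ref. [12], and the Langevin force of Ref. [8] is omitted.

Let $n_0$ be the peak initial reservoir density, and write $\psi=\sqrt{n_0}\,u$ and $n_R=n_0\nu$. Then

$$\partial_tu=Au-i\mu|u|^2u+\tfrac G2(1-i\alpha)\nu u,\qquad \partial_t\nu=-(\gamma_R+G|u|^2)\nu, \tag{2}$$

where

$$A=(\beta+i)D\nabla^2-\frac\gamma2,\qquad D=\frac{\hbar}{2m},\qquad G=Rn_0,\qquad \mu=\frac{g_cn_0}{\hbar},\qquad \alpha=\frac{2g_R}{\hbar R}.$$

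The constant $\alpha$ is the analogue of Henry's amplitude–phase coupling factor [14]. The initial blue shift is $E_R=g_Rn_0=\alpha\hbar G/2$. The camera records $I(\mathbf r)=\int|u|^2dt$, and $g^{(2)}(0)=\langle I^2\rangle/\langle I\rangle^2$, where $\langle\cdot\rangle$ is the average over shots at a fixed position.

One relation holds for all parameters and pump shapes. Let $E_{\rm kin}$ and $E_{\rm res}$ be the kinetic energy and the reservoir blue shift, averaged over all polaritons emitted in one shot. Integrating the balance of polariton number over time gives

$$E_{\rm res}=\alpha\Big[\frac{\hbar\gamma}{2}\Big(1-\frac{N_{\rm seed}}{N_{\rm out}}\Big)+\beta E_{\rm kin}\Big], \tag{3}$$

where $N_{\rm seed}$ and $N_{\rm out}=\gamma\iint|\psi|^2$ are the initial and emitted numbers. This is the pulsed counterpart of gain clamping. It does not yet imply low-energy emission, because the polaritons could convert $E_R$ into kinetic energy by rolling off the reservoir.

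### Transition to condensation.

We consider two preparations.

**(a) Arbitrary pump shape.** The pulse arrives at $t=0$ and leaves $\nu=p(\mathbf r)$ and $u=\xi(\mathbf r)$, with $0<p\le1$. We put $M=p+|\xi|^2$.

**(b) Flat pump and exponentially weak noise.** Here $p=1$ and $\gamma_R=0$. The pulse arrives at $t=-t_*$ and leaves $\nu=1$ and $u=e^{-(1-i\alpha)Gt_*/2}\zeta(\mathbf r)$, so that $t_*$ is the delay before condensation. We put $\xi=e^{t_*A}\zeta$ and $M=1$.

All profiles are smooth, and the seed $\xi$ may have any finite number of zeros (vortices).

**Result 1.** *Let $G\to\infty$ with $\alpha,\beta,\gamma,\gamma_R,D,\mu,t_*$ and the profiles fixed. Let $v$ solve the reservoir-free problem*

$$\partial_tv=Av-i\mu|v|^2v,\qquad v(0)=u_+\equiv\sqrt M\,\frac{\xi}{|\xi|}\Big(\frac{|\xi|^2}{M}\Big)^{i\alpha/2}. \tag{4}$$

*Then $\int_0^\infty\!\!\int(|u-v|^2+|\nabla u-\nabla v|^2)\,d^2r\,dt\to0$, and the image $I$ converges in spatial mean square to $\int_0^\infty|v|^2dt$.*

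This and the following results are proved in Methods. The blue shift $E_R$ diverges in the limit, yet it is absent from Eq. (4). Convergence of the gradients keeps $E_{\rm kin}$ finite, and Eq. (3) then does the same for $E_{\rm res}$. The polariton interaction energy is bounded as well (Methods). Hence *the mean energy of the emission stays bounded while $E_R\to\infty$*.

This does not happen because relaxation removes fast polaritons. For $\mu=0$, the fraction of all injected particles that is emitted tends to

$$\sum_{\mathbf k}|\hat u_+(\mathbf k)|^2\frac{\gamma}{\gamma+2\beta Dk^2}\Big/\sum_{\mathbf k}|\hat u_+(\mathbf k)|^2,$$

which approaches one as $\beta\to0$. The potential hill is consumed before it can accelerate the polaritons.

A spontaneous seed is weak. If we scale $\xi$ to zero in case (a), then in both cases, up to a constant phase,

$$u_+=\sqrt p\,\frac{\xi}{|\xi|}\,e^{i\alpha\theta},\qquad \theta=\ln|\xi|-\tfrac12\ln p. \tag{5}$$

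The newly formed condensate copies the density profile of the pump and has *no density fluctuations*. A hot spot of the seed burns its hole earlier, spends less time blue-shifted, and acquires a different phase. The resulting velocity $2D\alpha\nabla\ln|\xi|$ points towards the hot spots.

For a Gaussian pump, $p=e^{-r^2/w^2}$, and a uniform seed, Eq. (5) carries the kinetic energy $(1+\alpha^2)\hbar^2/(2mw^2)$ per particle. With the spot size and mass of Ref. [8] ($w\approx15\ \mu$m, $m\approx4\times10^{-5}m_e$), this is about $4(1+\alpha^2)\ \mu$eV, whatever the value of $E_R$.

### Single-shot statistics.

From here on, $I$ denotes the limiting image, obtained from Eqs. (4) and (5). The seed is a smooth, stationary, circular Gaussian field whose spectrum is positive and has the symmetry of the cell. Its normalised correlation function is $c(\mathbf r)$, and $k_0^2=\langle|\nabla\xi|^2\rangle/\langle|\xi|^2\rangle$.

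For a flat pump, the first-order coherence just after condensation is

$$g^{(1)}(\mathbf r)=\frac{\pi(1+\alpha^2)}{4\cosh(\pi\alpha/2)}\;c\;{}_2F_1\Big(\frac{1-i\alpha}2,\frac{1+i\alpha}2;2;c^2\Big). \tag{6}$$

At $\alpha=0$ this is the known correlation function of an amplitude-limited Gaussian field [18].

The random phase becomes visible as the condensate evolves. For example, take $p=1$, $\mu=0$ and a seed proportional to $1+\delta\cos\mathbf k\cdot\mathbf r$. To first order in $\delta$, we have $v=e^{-\gamma t/2}[1+i\alpha\delta\,e^{-(\beta+i)\omega t}\cos\mathbf k\cdot\mathbf r]$ with $\omega=Dk^2$, and so

$$\gamma I=1+\frac{2\alpha\gamma\omega}{(\gamma+\beta\omega)^2+\omega^2}\,\delta\cos\mathbf k\cdot\mathbf r. \tag{7}$$

The hot spots appear bright, and the response is linear in $\alpha$, with no threshold.

A Gaussian seed is fully modulated, so perturbation theory does not apply to it. Its statistics can nevertheless be found exactly when $\alpha$ is large.

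**Result 2.** *Let $\alpha,\gamma\to\infty$ and $\mu/\gamma\to0$, with $\beta$, $D$, the pump, the seed statistics and*

$$s=\frac{\alpha^2\beta Dk_0^2}{\gamma}$$

*fixed. At any point of any pump profile, $\gamma I/p\to J=1/(1+sY)$, with convergence of all moments, where*

$$\Pr(Y\le y)=\frac12\Big[1-\frac{1+b^2-y}{\sqrt{(1+b^2-y)^2+4y}}\Big],\qquad b=\frac{|\nabla\ln p|}{\sqrt2\,k_0}. \tag{8}$$

*At the centre of the spot, or anywhere under a flat pump, $J$ has the probability density $s/[1+(s-1)J]^2$ on $0<J<1$, and*

$$g^{(2)}(0)=\frac{(s-1)(s^2-1-2s\ln s)}{(s\ln s-s+1)^2}. \tag{9}$$

Equation (9) covers the whole crossover with one parameter. It behaves as $1+s$ for small $s$, equals $4/3$ at $s=1$, passes through 2 near $s=5.6$, and grows as $s/\ln^2s$. At large $s$ the emission comes from the rare places where the imprinted flow is slow.

In case (b) the seed statistics need not be assumed. Broadband noise acquires the spectrum $e^{-2\beta Dk^2t_*}$ during the delay. In a large cell $k_0^2=1/(2\beta Dt_*)$, and therefore

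$$s=\frac{\alpha^2}{2\gamma t_*}. \tag{10}$$

Both the relaxation constant and the mass cancel. Stronger relaxation enlarges the hot spots, but it damps the resulting flow more strongly by exactly the same factor.

No circular Gaussian field can give $g^{(2)}(0)>2$. For such a field, Wick's theorem and the Cauchy–Schwarz inequality give $\langle I^2\rangle-\langle I\rangle^2=\iint|\langle v(t)v^*(t')\rangle|^2dt\,dt'\le\langle I\rangle^2$. Deep random phase screens are known to break this limit for the instantaneous intensity [19]. Hole burning breaks it even after time integration, and a short lifetime is not required.

**Result 3.** *For a flat pump, $\mu=0$, fixed seed statistics and any fixed $\beta,\gamma,D>0$, we have $g^{(2)}(0)\to\infty$ as $\alpha\to\infty$.*

### Recovery of second-order coherence.

With the detuning dependence adopted in Ref. [8], $g_c\propto|X|^4$ and $g_R,R\propto|X|^2$, where $|X|^2$ is the exciton fraction. Thus $\alpha$ does not depend on detuning, while $\mu=\alpha|X|^2G/2$ grows with the exciton fraction at a given gain. This growth can smooth the image without help from relaxation.

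**Result 4.** *For a flat pump, let $\mu\to\infty$ and $\beta\to0$, with $B=\beta\mu/\gamma$, $\alpha$, $\gamma$, $D$ and the seed statistics fixed. For all sufficiently large $\mu$,*

$$0\le g^{(2)}(0)-1\le C_B\,\frac{(1+\alpha^2)Dk_0^2}{\mu}\,\ln\frac\mu\gamma, \tag{11}$$

*where $C_B$ depends only on $B$.*

The right-hand side compares the kinetic energy imprinted by hole burning with the energy needed to compress the condensate. The logarithm comes from the vortices.

## Discussion

In the fast-gain regime, single-shot condensation separates into two stages. The reservoir first converts the amplitude pattern of the seed into a phase pattern, and disappears. The condensate then converts this phase pattern into the density pattern that the camera records.

This picture sharpens the conclusions of Ref. [8] in three ways. First, that work required both depletion and energy relaxation to outpace polariton decay. Result 1 removes the second requirement when the gain is fast. Secondly, large fluctuations need no modulational instability. For $\mu=0$ the evolution after depletion is linear and damped, and $g^{(2)}(0)$ can still be arbitrarily large. The reservoir-mediated attraction that destabilises a *cw* condensate acts here only once. Thirdly, a smooth image is not evidence of efficient relaxation. Relaxation cancels from Eq. (10), and Result 4 gives $g^{(2)}(0)\to1$ while $\beta\to0$.

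Apart from Eq. (3), these results are limits of model (1), taken with $G\to\infty$ first. They assume $\mu\ll G$, and so do not cover exciton fractions near one half when $\alpha\gtrsim1$. We have not bounded the corrections at the gain used in Ref. [8], and Eq. (9) is not intended as a fit to that long-lifetime sample. Equation (5) can be tested directly. A weak resonant seed with a known intensity pattern should emerge with its modulation transferred to the phase, and the depth of the phase modulation would measure $\alpha$.

## Methods

### Basic estimates.

We write $\|\cdot\|$ and $\|\cdot\|_q$ for the $L^2$ and $L^q$ norms on the cell, and $H^j$ for the Sobolev spaces. Constants $C$ do not depend on the parameter being sent to infinity.

The operator $e^{tA}$ is convolution on the plane with

$$K_t(\mathbf r)=\frac{e^{-\gamma t/2}}{4\pi(\beta+i)Dt}\exp\Big[-\frac{r^2}{4(\beta+i)Dt}\Big],\qquad \int|K_t|\,d^2r=C_\beta e^{-\gamma t/2},\qquad C_\beta=\frac{\sqrt{1+\beta^2}}{\beta}. \tag{12}$$

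Duhamel's formula therefore gives a unique local solution of Eq. (2) in the supremum norm. Since $0\le\nu\le1$ and $\beta>0$, the energy $\int(D|\nabla u|^2+\mu|u|^4/2)$ grows at most exponentially. This controls the supremum norm through the same formula, so the solution is global.

Adding the two density equations gives

$$\frac{d}{dt}\int(|u|^2+\nu)=-\gamma\|u\|^2-2\beta D\|\nabla u\|^2-\gamma_R\int\nu. \tag{13}$$

Together with Ladyzhenskaya's inequality $\|u\|_4^4\le C\|u\|^2\|u\|_{H^1}^2$, this yields, uniformly in $G$,

$$\sup_t\|u\|^2+\int\big(\|u\|_{H^1}^2+\|u\|_4^4\big)\,dt\le C. \tag{14}$$

The last term bounds the polariton interaction energy of the emission.

The same estimates hold for Eq. (4) with $L^2$ data. Any weak solution obeying Eq. (14) can be used as its own test function, so it satisfies Eq. (13) with $\nu=0$. The difference $f$ of two such solutions obeys

$$\frac{d}{dt}\|f\|^2+\gamma\|f\|^2+2\beta D\|\nabla f\|^2\le C\mu\big(\|v_1\|_4^2+\|v_2\|_4^2\big)\|f\|\,\|f\|_{H^1}.$$

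Young's and Gronwall's inequalities give $\int\|f\|_{H^1}^2dt\le C\|f(0)\|^2$. Hence $v$ is unique and depends continuously on its data, which also justifies the passage to Eq. (5).

### Elimination of the reservoir.

Put $\tau=Gt$. Keeping only the terms proportional to $G$ in Eq. (2) gives $\partial_\tau U=\frac12(1-i\alpha)NU$ and $\partial_\tau N=-|U|^2N$. For both preparations, the relevant solution is

$$U=\xi\Big(\frac{M}{|\xi|^2+pe^{-M\tau}}\Big)^{(1-i\alpha)/2},\qquad N=M-|U|^2=\frac{Mpe^{-M\tau}}{|\xi|^2+pe^{-M\tau}}. \tag{15}$$

The error $f=u-U$ satisfies

$$\partial_\tau f=G^{-1}\big(Af+AU-i\mu|u|^2u\big)+\tfrac12(1-i\alpha)\big[\nu f+(\nu-N)U\big]. \tag{16}$$

*Step 1: onset of depletion.* For any fixed $\tau_1>0$,

$$\|f(\tau_1)\|_\infty+\|(\nu-N)(\tau_1)\|_\infty\le C/G. \tag{17}$$

In case (a), both errors start from zero, the sources are $O(1/G)$, and the nonlinearities are locally Lipschitz. Equation (17) follows from Eq. (12) and Gronwall's inequality.

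In case (b), let $\Lambda=Gt_*$, and let a tilde denote multiplication by $e^{-(1-i\alpha)\tau/2}$. Then

$$\partial_\tau\tilde u=G^{-1}\big(A\tilde u-i\mu e^\tau|\tilde u|^2\tilde u\big)+\tfrac12(1-i\alpha)(\nu-1)\tilde u,\qquad \nu=\exp\Big(-\int_{-\Lambda}^\tau e^{\tau'}|\tilde u|^2d\tau'\Big).$$

The pair $(\tilde U,N)$ obeys the same equations without the $G^{-1}$ terms and with lower limit $-\infty$. Moreover, $\tilde U-\xi$ and its spatial derivatives are $O(e^\tau)$, and $u_L=e^{(t_*+\tau/G)A}\zeta=\xi+O(|\tau|/G)$. The function $z=\tilde u-u_L-(\tilde U-\xi)$ is $O(e^{-\Lambda})$ initially. As long as $\|z\|_\infty\le1$, Duhamel's formula gives

$$\|z(\tau)\|_\infty\le C(1+\Lambda)e^{-\Lambda}+C\int_{-\Lambda}^\tau e^{\tau'}\Big(\frac{1+|\tau'|}{G}+\sup_{\tau''\le\tau'}\|z(\tau'')\|_\infty\Big)d\tau'.$$

The kernel $e^{\tau'}$ is integrable on $(-\infty,\tau_1]$. Thus $z=O(1/G)$, which proves Eq. (17).

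*Step 2: depletion away from the vortices.* Let $\Omega$ be the cell with arbitrarily small discs around the zeros of $\xi$ removed. Take a smooth cutoff $0\le\chi\le1$ that equals one on $\Omega$ and vanishes near the zeros, and put $M_0=\min M$. On the support of $\chi$, the spatial derivatives of $U$ are bounded uniformly in $\tau\ge0$, and both $N$ and $U-u_+$ are $O(e^{-M_0\tau})$.

Given $0<\epsilon\le\min(1,M_0)$, choose $\tau_1$ so that $N(\tau_1)\le\epsilon/2$ on this support. Both $\nu$ and $N$ decrease in time. For large $G$, Eq. (17) therefore gives $\nu\le\epsilon$ and $|U|^2\ge M_0/2$ there for all $\tau\ge\tau_1$.

For $\tau_1\le\tau\le\tau_2=\tau_1+(8/M_0)\ln G$, define

$$q^2=\int_{\tau_1}^\tau|u|^2d\tau',\qquad Q^2=\int_{\tau_1}^\tau|U|^2d\tau',\qquad h^2=\int_{\tau_1}^\tau|f|^2d\tau'.$$

Then $\nu=\nu(\tau_1)e^{-\gamma_R(\tau-\tau_1)/G-q^2}$, $N=N(\tau_1)e^{-Q^2}$ and $|q-Q|\le h$. The function $e^{-q^2}$ has Lipschitz constant less than one, so on the support of $\chi$

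$$|\nu-N|\le\epsilon h+CG^{-1}\ln G. \tag{18}$$

Let $\mathcal E=\|\chi f\|^2$ and $\mathcal H=\|\chi h\|^2$. Multiply Eq. (16) by $2\chi^2f^*$, integrate, and take the real part. Integration by parts and Eq. (14) give

$$2\,{\rm Re}\int\chi^2f^*Af\le\frac{2D(1+\beta^2)}{\beta}\|f\nabla\chi\|^2\le C.$$

The term containing $AU$ is also bounded. In the cubic term we write $uf^*=|f|^2+Uf^*$. Only the second part contributes, and it gives at most $CG^{-1}\|u\|_4^2\sqrt{\mathcal E}$. Using Eq. (18) for the remaining terms, we find

$$\mathcal E'\le C_0\epsilon(\mathcal E+\mathcal H)+CG^{-1}+CG^{-2}\|u\|_4^4,\qquad \mathcal H'=\mathcal E,$$

where $C_0$ depends only on $\alpha$ and $\max M$.

By Eq. (14), the two source terms have integral $O(G^{-1}\ln G)$ over $[\tau_1,\tau_2]$. The combination $\mathcal E+\sqrt\epsilon\,\mathcal H$ has growth rate at most $(C_0+1)\sqrt\epsilon$. Fix $\epsilon$ so small that the corresponding growth factor on this interval is at most $G^{1/8}$. Then

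$$\mathcal E(\tau_2)+\mathcal H(\tau_2)\le CG^{-3/4}.$$

In particular, $u(t_2)\to u_+$ in $L^2(\Omega)$, where $t_2=\tau_2/G\to0$.

At $\tau_2$ we have $Q^2\ge4\ln G$ on $\Omega$. Wherever $h^2\le\ln G$, it follows that $q^2\ge\ln G$ and $\nu\le1/G$. The rest of $\Omega$ has area at most $\mathcal H/\ln G$. Hence

$$\delta_G\equiv\int_\Omega\nu(t_2)\le CG^{-3/4}.$$

The reservoir equation gives $G\int_{t_2}^\infty\!\int_\Omega\nu|u|^2\le\delta_G$. For every fixed $T$, the Cauchy–Schwarz inequality now yields

$$G\int_{t_2}^T\!\!\int_\Omega\nu|u|\le\delta_G^{1/2}\,(GT\delta_G)^{1/2}\le CG^{-1/4}. \tag{19}$$

*Step 3: the vortex cores.* By Eq. (14), any sequence $G\to\infty$ has a subsequence along which $u$ converges weakly in $L^2(0,\infty;H^1)$. Its limit $v$ also obeys Eq. (14).

By Eq. (19), $\partial_tu$ is bounded in $L^1(t_2,T;H^{-2}(\Omega))$. A family with this property that is bounded in $L^2H^1$ is relatively compact in $L^2L^2$ (the Aubin–Lions–Simon lemma [20]). The convergence is therefore strong on $(t',T)\times\Omega$ for every $t'>0$. Together with the $L^4$ bound, this lets us pass to the limit in the cubic term.

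Test Eq. (2) against $a(t)\phi(\mathbf r)$, with $\phi$ supported in $\Omega$, and integrate from $t_2$. Step 2 shows that $v$ satisfies the weak form of Eq. (4), including its initial condition, for all smooth $\phi$ vanishing near the zeros of $\xi$. Such functions are dense in $H^1$ in two dimensions: a cutoff that rises linearly in $\ln r$ between radii $r_0^2$ and $r_0$ has Dirichlet integral $2\pi/|\ln r_0|\to0$. Every term of the weak form is continuous in the $H^1$ norm of $\phi$. Thus $v$ is the unique solution of Eq. (4), and the whole family converges weakly.

Finally, Eq. (13) gives

$$\limsup_{G\to\infty}\int\big(\gamma\|u\|^2+2\beta D\|\nabla u\|^2\big)dt\le\int M=\|u_+\|^2=\int_0^\infty\big(\gamma\|v\|^2+2\beta D\|\nabla v\|^2\big)dt.$$

A weakly convergent family with this norm bound converges strongly. In case (b), the same inequality shows that the emission at $t<0$ vanishes.

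The images therefore converge in $L^1$. Since $|\nabla\sqrt I|^2\le\int|\nabla u|^2dt$, the Sobolev inequality bounds $\|I\|_4$ by a constant times the initial particle number. Interpolation gives convergence in $L^2$, which proves Result 1. For Gaussian seeds, this bound and dominated convergence give convergence of $\langle I\rangle$ and $\langle I^2\rangle$, integrated over any region.

### First-order coherence.

Normalise $\langle|\xi|^2\rangle=1$. The functions $\phi_n=\xi L_n^{(1)}(|\xi|^2)/\sqrt{n+1}$ are orthonormal complex Hermite polynomials of degree $2n+1$. Mehler's formula gives $\langle\phi_n(\mathbf 0)\phi_l^*(\mathbf r)\rangle=\delta_{nl}c^{2n+1}$. With $a=(1-i\alpha)/2$, the coefficient of $\phi_n$ in $u_+=\xi|\xi|^{-2a}$ is

$$\frac1{\sqrt{n+1}}\int_0^\infty x^{1-a}L_n^{(1)}(x)e^{-x}dx=\frac{\Gamma(2-a)\,(a)_n}{n!\,\sqrt{n+1}}.$$

Summing the squared moduli gives $g^{(1)}=|\Gamma(2-a)|^2c\,{}_2F_1(a,a^*;2;c^2)$, which is Eq. (6). The logarithmic expansion of ${}_2F_1$ at $c^2=1$, with $1-c^2\simeq k_0^2r^2/2$, gives

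$$1-g^{(1)}(\mathbf r)\sim\tfrac14(1+\alpha^2)k_0^2r^2\ln\frac1{k_0r},\qquad r\to0. \tag{20}$$

### Intensity distribution.

Since $|u_+|\le1$, Eq. (12) and Duhamel's formula give

$$\|v\|_\infty\le2C_\beta e^{-\gamma t/2},\qquad \|v-e^{tA}u_+\|_\infty\le8\mu C_\beta^4\min(t,\gamma^{-1})\,e^{-\gamma t/2}, \tag{21}$$

provided $8\mu C_\beta^3\min(t,\gamma^{-1})<1$. The nonlinear correction therefore vanishes in the limit of Result 2, and $\gamma I\le4C_\beta^2$.

At a fixed point, $\xi\ne0$ almost surely, and $u_+(\mathbf r+\mathbf z/\alpha)/u_+(\mathbf r)\to e^{i\mathbf z\cdot\nabla\theta}$. At time $t=\sigma/\alpha^2$, the kernel $e^{\gamma t/2}K_t$ is a fixed integrable Gaussian in the variable $\mathbf z$. Dominated convergence gives

$$e^{\gamma t}\,|e^{tA}u_+|^2\to p\,e^{-2\beta D\sigma|\nabla\theta|^2}. \tag{22}$$

Integrating over time, we obtain $\gamma I/p\to1/(1+sY)$ with $Y=2|\nabla\theta|^2/k_0^2$. The uniform bound on $\gamma I$ implies convergence of all moments.

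The distribution of $Y$ follows as for ray directions in speckle [21]. At one point, $\xi$, $\partial_x\xi$ and $\partial_y\xi$ are independent. Given $\xi$, the vector $\mathbf Z=\sqrt2\,{\rm Re}(\nabla\xi/\xi)/k_0$ is isotropic and Gaussian, with mean square $1/|\xi|^2$. Hence

$$\Pr(Z^2>y)=\langle e^{-y|\xi|^2}\rangle=\frac1{1+y}.$$

This is the stereographic image of the uniform distribution on a sphere. The event $Y\le y$ is a disc of radius $\sqrt y$ whose centre is at distance $b$ from the origin. It maps to a cap of angular radius $\vartheta=\arctan(b+\sqrt y)-\arctan(b-\sqrt y)$. The area fraction $(1-\cos\vartheta)/2$ is Eq. (8).

For $b=0$, we have $\Pr(J>j)=(1-j)/[1+(s-1)j]$. Integrating against $dj$ and $2j\,dj$ gives

$$\langle J\rangle=\frac{s\ln s-s+1}{(s-1)^2},\qquad \langle J^2\rangle=\frac{s^2-1-2s\ln s}{(s-1)^3},$$

which proves Eq. (9).

### Fluctuations at arbitrary lifetime.

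To prove Result 3, we show that $\alpha^2I$ is bounded in probability while its mean diverges. Equation (22) and Fatou's lemma give $\liminf\alpha^2I\ge1/(\beta Dk_0^2Y)$. The density of $Y$ is $(1+y)^{-2}$, so $\langle1/Y\rangle=\infty$ and $\alpha^2\langle I\rangle\to\infty$.

Because the spectrum is positive, $\xi$ and its first two derivatives have a non-degenerate joint Gaussian law. Almost surely, the zeros of $\xi$ and the critical points of $\theta=\ln|\xi|$ are then non-degenerate and finite in number [22]. Fix such a seed. Let $\chi$ equal one near the critical points and be supported within a small distance $r_0$ of them, away from the zeros.

The vector field $\mathbf V=(1-\chi)(\xi/|\xi|)\nabla\theta/|\nabla\theta|^2$ is Lipschitz. Indeed, at a small distance $r$ from a zero, $|\nabla\theta|\ge C^{-1}/r$ and the second derivatives of $\theta$ are $O(r^{-2})$. The identity

$$i\alpha(1-\chi)u_+=\nabla\cdot(\mathbf Ve^{i\alpha\theta})-e^{i\alpha\theta}\nabla\cdot\mathbf V$$

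shows that $f=(1-\chi)u_+$ has $H^{-1}$ norm $O(1/\alpha)$. By Parseval's identity,

$$\int_0^\infty\|e^{tA}f\|^2dt=\sum_{\mathbf k}\frac{|\hat f(\mathbf k)|^2}{\gamma+2\beta Dk^2}=O(\alpha^{-2}).$$

Now consider $e^{tA}(\chi u_+)$ at distance at least $2r_0$ from all critical points. On the support of $\chi$, the periodised kernel and each of its derivatives are bounded by $Ce^{-\gamma t/2}$ for all $t>0$. The two-dimensional stationary-phase estimate then gives $|e^{tA}(\chi u_+)|\le Ce^{-\gamma t/2}/\alpha$.

Thus the integral of $\alpha^2I$ outside a set of arbitrarily small area is bounded uniformly in $\alpha$. The area fraction on which $\alpha^2I>L$ consequently tends to zero as $L\to\infty$, uniformly in $\alpha$. Averaging over seeds and using stationarity shows that $\alpha^2I$ at a fixed point is bounded in probability.

It follows that $\Pr(I>\langle I\rangle/2)\to0$. The Paley–Zygmund inequality, $\Pr(I>\langle I\rangle/2)\ge1/[4g^{(2)}(0)]$, completes the proof.

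### Effect of polariton repulsion.

An overbar denotes the spatial average. Put $\rho=|v|^2$, $\mathcal K=D\overline{|\nabla v|^2}$ and $F=\mathcal K+\frac\mu2\overline{(\rho-\bar\rho)^2}$. The Hamiltonian part of Eq. (4) conserves $F$, and the dissipative terms give

$$\dot F=-\gamma\mathcal K-\gamma\mu\overline{(\rho-\bar\rho)^2}-2\beta D^2\overline{|\nabla^2v|^2}-\beta D\mu\overline{|\nabla\rho|^2}-2\beta D\mu\overline{(\rho-\bar\rho)|\nabla v|^2}\le(2\beta\mu\bar\rho-\gamma)F.$$

Since $\bar\rho\le e^{-\gamma t}$,

$$F(t)\le e^{2B}e^{-\gamma(t-t_0)}F(t_0),\qquad t\ge t_0. \tag{23}$$

The vortices make $F(0)$ infinite, so we start from $t_0=\lambda^{-12}/\gamma$, where $\lambda=\mu/\gamma$. Here $C_\beta=O(\lambda)$, and Eq. (21) holds up to $t_0$. The nonlinear correction is $O(\lambda^{-7})$ in the supremum norm. Its gradient is $O(\lambda^{-3/2})$ in $L^2$, because $\|\nabla e^{tA}\|\le(\beta Dt)^{-1/2}$.

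Let $S(\mathbf k)$ be the spectrum of $u_+$, with $\sum S=1$, and put $\Xi=\sum S(\mathbf k)(1-e^{-2\beta Dk^2t_0})$. This is the average of $1-g^{(1)}$ over a Gaussian displacement with mean square $8\beta Dt_0$. For large $\lambda$, Eq. (20) gives

$$\Xi\le C(1+\alpha^2)k_0^2\beta Dt_0\ln\lambda,$$

with an absolute constant $C$.

The inequality $xe^{-x}\le1-e^{-x}$ bounds the mean of $\mathcal K$ for the field $e^{t_0A}u_+$ by $\Xi/(2\beta t_0)$. The inequality $|1-e^{-(\beta+i)x}|^2\le C_\beta^2(1-e^{-2\beta x})$ gives $\langle|v(t_0)-u_+|^2\rangle=O(\lambda^{-11}\ln\lambda)$. Since $|\rho-1|\le(1+2C_\beta)|v-u_+|$, the interaction part of $\langle F(t_0)\rangle$ tends to zero. Therefore

$$\langle F(t_0)\rangle\le C(1+\alpha^2)Dk_0^2\ln\lambda,\qquad \langle1-\bar\rho(t_0)\rangle=O(\lambda^{-5}). \tag{24}$$

The interval $t<t_0$ contributes $O(\lambda^{-10})$ to $\gamma I$. Minkowski's inequality and Eq. (23) give

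$$\gamma\Big[\overline{(I-\bar I)^2}\Big]^{1/2}\le2e^B\sqrt{2F(t_0)/\mu}+O(\lambda^{-10}).$$

The particle balance gives

$$0\le1-\gamma\bar I=2\beta\int_0^\infty\mathcal K\,dt\le1-\bar\rho(t_0)+2Be^{2B}F(t_0)/\mu.$$

Also $(1-\gamma\bar I)^2\le1-\gamma\bar I$. By stationarity, these estimates imply $\langle(\gamma I-1)^2\rangle\le C_B\langle F(t_0)\rangle/\mu+O(\lambda^{-5})$. In particular $\gamma\langle I\rangle\to1$, and Eq. (24) yields Eq. (11).
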